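\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}

\title{\bf Shift equivalence of random filtration pairs:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu's random Conley index rests on the theorem that any two random
filtration pairs for the same random isolated invariant set induce
random shift equivalent maps. We show that this statement is false
in general, even in the plane. We then give a short proof that it
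holds whenever the stable sets of the two pairs agree near the
invariant set. This condition is necessary as well as sufficient for
an equivalence which moves points along their orbits.
\end{abstract}

\section{Introduction}

The Conley index \cite{Con,Sal} describes an isolated invariant set
by means of a pair of compact sets surrounding it, so the first task
of the theory is to show that the choice of the pair does not
matter. For maps this was done by Robbin and Salamon \cite{Rob},
Mrozek \cite{Mro} and Szymczak \cite{Szy}. Franks and Richeson
\cite{Fra} expressed the result as a shift equivalence between the
maps induced by two filtration pairs. More recently Morita
\cite{Mor} gave a direct treatment by partial maps and one-point
compactifications, which is the simplest one known to us.

Liu \cite{Liu} carried the approach of \cite{Fra} over to random
dynamical systems. His main result, \cite[Theorem 5.1]{Liu}, asserts
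that any two random filtration pairs for a random isolated invariant
set $S$ induce random shift equivalent maps. The statement is still
in use, see \cite[Theorem 35]{Alv}, and we know of no other proof of
it. Liu's argument passes through random chain neighborhoods,
isolating blocks, omega-limit sets, two special cases and four
auxiliary pairs.

{\em The theorem cannot be proved at its stated strength, because it
is false.} It fails for the map $x\mapsto x/2$ on
$\{0\}\cup\{2^k:k\in\mathbb Z\}$, where even the random Conley index
depends on the pair, and it fails for a random homeomorphism of
$\mathbb R^2$. What we prove instead is Theorem \ref{main}: two
pairs admit a {\em standard} random shift equivalence, i.e. one
which sends each point along its orbit or to the base-point, if and
only if their stable sets agree near $S$. The maps constructed in
\cite{Fra,Liu} are all of this kind, so this is the most that such a
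construction can give. No ergodicity or integrability is assumed,
and in the deterministic case the condition always holds.

Our proof compares the two pairs directly and uses no result of
\cite{Liu}. The formula for the comparison maps goes back to
\cite[Lemma 4.7]{Sal} and \cite{Rob}. We take it in the form given
in \cite[Sections 3 and 4]{Mor}, together with the continuity
argument given there. In \cite{Mor} the identities between these
maps are computed with time windows of fixed length, which need not
exist in the random case. We replace that computation by one
observation: a comparison map is eventually determined by its
behavior on the stable sets. The random lags are then chosen as
record times. The counterexamples exploit the familiar difference
between pullback and forward attraction, cf. \cite{Ar,Sch}.

Section 2 fixes the setting and quotes two classical facts. Section
3 treats random filtration pairs and their stable sets. The main
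theorem is proved in Section 4. In Section 5 we give cases in which
its condition holds automatically, and Section 6 contains the two
counterexamples.

\section{Random dynamical systems}

The setting is that of \cite{Liu}. Let $X$ be a locally compact
Polish space and $\theta$ an invertible measure preserving
transformation of a probability space $(\Omega,\mathscr F,\mathbb
P)$, with iterates $\theta_n$, $n\in\mathbb Z$.

\begin{definition}
A {\em discrete random dynamical system} is a measurable map
$\phi:\mathbb Z\times\Omega\times X\to X$ such that each
$\phi(n,\omega):X\to X$ is continuous, $\phi(0,\omega)={\rm id}$ and
$\phi(n+m,\omega)=\phi(n,\theta_m\omega)\circ\phi(m,\omega)$. We
write $\varphi(\omega)=\phi(1,\omega)$. A {\em random compact set}
is a family of compact sets $N(\omega)\subset X$ such that
$\omega\mapsto{\rm dist}(x,N(\omega))$ is measurable for each $x$.
\end{definition}

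Each $\phi(n,\omega)$ is a homeomorphism. The graph
$\{(\omega,x):x\in N(\omega)\}$ of a random compact set belongs to
$\mathscr F\otimes\mathscr B(X)$, since the distance function is
measurable in $\omega$ and continuous in $x$. Statements about
$\omega$ are meant almost surely. We always take the exceptional
null set to be $\theta$-invariant.

We need two classical results; for the first see \cite[Theorem
III.23]{Cas}.

\begin{proposition}[Projection theorem]\label{proj}
The projection to $\Omega$ of a set in $\mathscr F\otimes\mathscr
B(X)$ belongs to the $\mathbb P$-completion of $\mathscr F$.
\end{proposition}

\begin{proposition}[Poincar\'e recurrence]\label{rec}
If $m:\Omega\to\mathbb Z$ is measurable, then almost surely
$m(\theta_j\omega)=m(\omega)$ for infinitely many $j>0$ and
infinitely many $j<0$.
\end{proposition}

\begin{remark}\label{meas}
If $A(\omega)$ and $B(\omega)$ have measurable graphs, the event
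$A(\omega)\not\subset B(\omega)$ is the projection of their
difference. Hence the least integer for which given inclusions
between such sets hold is measurable for the completion, and so
equals an $\mathscr F$-measurable function off a null set. The
inclusions may involve random integers chosen earlier, since these
take countably many values. Every random integer constructed below
is obtained in this way.
\end{remark}

\section{Random filtration pair and its stable set}

For a random compact set $N$ put
\begin{align*}
\Inv N(\omega)&=\{x:\phi(n,\omega)x\in N(\theta_n\omega)
 \text{ for all }n\in\mathbb Z\},\\
N^-(\omega)&=\{x\in N(\omega):\varphi(\omega)x\notin
 \Int N(\theta\omega)\}.
\end{align*}
We say that $N$ {\em isolates} $S$ if $S(\omega)=\Inv
N(\omega)\subset\Int N(\omega)$.

\begin{definition}[{\cite[Definition 4.1]{Liu}}]
Let $L\subset N$ be random compact sets, each the closure of its
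interior, and let $N$ isolate $S$. Put $U=N\setminus L$. Then
$P=(N,L)$ is a {\em random filtration pair for $S$} if
\begin{itemize}
\item[(P1)] $\cl U$ isolates $S$;
\item[(P2)] $L(\omega)$ is a neighborhood of $N^-(\omega)$ in
$N(\omega)$;
\item[(P3)] $\varphi(\omega)L(\omega)\cap\cl
U(\theta\omega)=\emptyset$.
\end{itemize}
\end{definition}

The pointed space $C(\omega)=N(\omega)/L(\omega)$ is
$U(\omega)\cup\{*\}$. Its open sets are the open subsets of
$U(\omega)$ and the complements of compact subsets of $U(\omega)$.
The induced map $\varphi_P(\omega):C(\omega)\to C(\theta\omega)$
sends $x\in U(\omega)$ to $\varphi(\omega)x$ if this point lies in
$U(\theta\omega)$, and sends all other points to $*$. We call
\[
W(\omega)=\{x:\phi(n,\omega)x\in U(\theta_n\omega)
 \text{ for all }n\ge0\}
\]
the {\em stable set} of $P$. Primes will mark the objects belonging
to a second pair $P'$ for the same $S$.

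It is convenient to fix $\omega$ and label each orbit by its
position at time $0$. Thus for any family of sets $D(\omega)$ we
write $D_i=\phi(i,\omega)^{-1}D(\theta_i\omega)$, $i\in\mathbb Z$.
Then $S_i=S(\omega)$ for all $i$, and we denote this set by $S$. For
$a\le b$ let
\[
U_{a,b}=U_a\cap U_{a+1}\cap\dots\cap U_b,\qquad C_a=N_a/L_a.
\]
The sets $W_a=\bigcap_{i\ge a}U_i$ increase with $a$. The iterate of
$\varphi_P$ from time $a$ to time $b$ becomes the map
\[
f_{a,b}:C_a\to C_b,\qquad f_{a,b}(x)=
\begin{cases}x,&x\in U_{a,b},\\ *,&\text{otherwise},\end{cases}
\]
and (P2), (P3) give
\begin{equation}\label{ax}
U_i\subset\Int N_{i+1},\qquad N_i\cap\cl U_{i+1}\subset U_i.
\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} $U_{a,b}$ is open in $U_a$ and closed in $U_b$.\\
{\rm(ii)} $W_a$ is compact, every neighborhood of $W_a$ contains
$U_{a,b}$ for all large $b$, and $\bigcap_aW_a=S$.\\
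{\rm(iii)} $W_{b-1}\subset\Int U_b$.
\end{lemma}
\begin{proof}
(i) Applying the first inclusion in (\ref{ax}) upwards from $a$, and
the second downwards from $b$, we get
\[
U_{a,b}=U_a\setminus(L_{a+1}\cup\dots\cup L_b)
       =U_b\cap N_a\cap\dots\cap N_{b-1}.
\]
(ii) By (\ref{ax}), $\cl U_i\cap\cl U_{i+1}\subset U_i$, so
$W_a=\bigcap_{i\ge a}\cl U_i$. The claims follow from compactness
and (P1).\\
(iii) By (\ref{ax}), $U_{b-1}\cap U_b$ lies in the open set $(\Int
N_b)\setminus L_b\subset U_b$.
\end{proof}

\begin{definition}
The stable sets of $P$ and $P'$ {\em agree near $S$} if for almost
every $\omega$ there is an open set $O\supset S(\omega)$ with
$W(\omega)\cap O=W'(\omega)\cap O$.
\end{definition}

\begin{lemma}\label{germ}
The stable sets agree near $S$ if and only if, almost surely,
\begin{equation}\label{H}
\text{for every $a$ there is $b\ge a$ with }
W_a\subset W'_b\text{ and }W'_a\subset W_b.
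\end{equation}
\end{lemma}
\begin{proof}
Let $O$ be as in the definition. For large $m$ it contains $W_{-m}$
and $W'_{-m}$ by Lemma \ref{basic}(ii), and then $W_{-m}\subset
W'_0$ and $W'_{-m}\subset W_0$. Let $m=m(\omega)\ge0$ be least with
these last two inclusions. By recurrence there is $b\ge a+m$ with
$m(\theta_b\omega)=m$. Then $W_a\subset W_{b-m}\subset W'_b$, and
likewise $W'_a\subset W_b$.

Conversely, let $m=m(\omega)$ be the least $b$ in (\ref{H}) for
$a=0$. By recurrence there is $j\le-m$ with $m(\theta_j\omega)=m$,
so that $W_j\subset W'_0$ and $W'_j\subset W_0$. The set
$O=\Int(U_{j,0}\cap U'_{j,0})$ contains $S$ by Lemma
\ref{basic}(iii). We have $W_0\cap O\subset W_j\subset W'_0$, and
likewise $W'_0\cap O\subset W_0$.
\end{proof}

\section{Random shift equivalence}

For a map $g$ with values in $C_b$ and for $e\ge b$, write
$g^{[e]}=f_{b,e}\circ g$. For maps into $C'_b$ use $f'_{b,e}$
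instead. In this notation the definition in \cite[Section 5]{Liu}
reads as follows.

\begin{definition}\label{se}
Let $n,n':\Omega\to\{0,1,2,\dots\}$ be measurable, and let
\[
r(\omega):C(\omega)\to C'(\theta_{n(\omega)}\omega),\qquad
s(\omega):C'(\omega)\to C(\theta_{n'(\omega)}\omega)
\]
be base-point preserving maps, continuous in $x$ and measurable in
$\omega$. Put $T(a)=a+n(\theta_a\omega)$ and
$T'(a)=a+n'(\theta_a\omega)$. In the labels of Section 3,
$r(\theta_a\omega)$ and $s(\theta_a\omega)$ become maps $r_a:C_a\to
C'_{T(a)}$ and $s_a:C'_a\to C_{T'(a)}$. We call $(r,s)$ a {\em
random shift equivalence} between $\varphi_P$ and $\varphi_{P'}$ if
for all $a$
\begin{align}
(r_{a+1}\circ f_{a,a+1})^{[e]}&=r_a^{[e]},
 \qquad e=\max\{T(a)+1,\,T(a+1)\},\label{E1}\\
s_{T(a)}\circ r_a&=f_{a,T'(T(a))},\label{E2}
\end{align}
and the same holds with $(r,f,T)$ and $(s,f',T')$ interchanged.
Following \cite[Definition 4.4]{Fra}, we call it {\em standard} if
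$r_a$ and $s_a$ send each point $x$ either to $x$ or to $*$.
\end{definition}

Equation (\ref{E1}) is the quasi-commutativity of \cite{Liu}, with
its two cases written as one. We shall build $r$ and $s$ from maps
of the following kind, where $P'=P$ is allowed.

\begin{definition}
Let $a\le b$ and let $A\subset U_a\cap U'_b$ satisfy
\[
A\text{ is open in }U_a,\qquad A\text{ is closed in }U'_b,\qquad
A\cap W'_b=W_a.
\]
The map $C_a\to C'_b$ which fixes the points of $A$ and sends all
others to $*$ is called the {\em link} with {\em domain} $A$.
\end{definition}

\begin{lemma}\label{comp}
Links are continuous, each $f_{a,b}$ is a link, and a composite of
links is a link.
\end{lemma}
\begin{proof}
The preimage of a set $E\subset U'_b$ is $E\cap A$. It is open in
$U_a$ if $E$ is open in $U'_b$, and compact if $E$ is compact. This
proves continuity. The second claim follows from Lemma
\ref{basic}(i).

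Links $C_a\to C'_b\to C''_c$ with domains $A$ and $B$ compose to the
map with domain $A\cap B$. Since $A,B\subset U'_b$, this set is open
in $A$, hence in $U_a$, and closed in $B$, hence in $U''_c$. Finally
$A\cap B\cap W''_c=A\cap W'_b=W_a$.
\end{proof}

\begin{lemma}\label{exist}
If {\rm(\ref{H})} holds, then for every $a$ there is a link $C_a\to
C'_d$ with $d>a$.
\end{lemma}
\begin{proof}
By (\ref{H}) and Lemma \ref{basic}(ii),(iii) we can choose in turn
the least integers $b>a$, $c>b$ and $d>c$ such that
\[
W_a\subset W'_{b-1};\qquad
U_{a,c}\subset U'_b\ \text{ and }\ W'_b\subset W_{c-1};\qquad
U'_{b,d}\subset U_c.
\]
Put $A=U_{a,c}\cap U'_{b,d}$ and apply Lemma \ref{basic}(i). Since
$U_{a,c}\subset U'_b$, the set $A$ is open in $U_{a,c}$, hence in
$U_a$. Since $U'_{b,d}\subset U_c$, it is closed in $U'_{b,d}$,
hence in $U'_d$. Since $W_a\subset W'_b\subset W_c$, we have $A\cap
W'_d=U_{a,c}\cap W'_b=W_a$.
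\end{proof}

\begin{lemma}\label{unique}
Any two links $g_1:C_a\to C'_{b_1}$ and $g_2:C_a\to C'_{b_2}$
satisfy $g_1^{[e]}=g_2^{[e]}$ for all large $e$.
\end{lemma}
\begin{proof}
By Lemma \ref{comp} we may assume $b_1=b_2=b$. Let $A_1,A_2$ be the
domains. As $A_2$ is open in $U_a$, the set $E=A_1\setminus A_2$ is
closed in $A_1$, hence in $U'_b$. It misses $W'_b$, because $A_1\cap
W'_b=A_2\cap W'_b$. So $X\setminus\cl E$ is a neighborhood of
$W'_b$, and by Lemma \ref{basic}(ii) $E$ misses $U'_{b,e}$ for large
$e$. The same holds for $A_2\setminus A_1$. Thus $A_1\cap
U'_{b,e}=A_2\cap U'_{b,e}$ for large $e$.
\end{proof}

These three lemmas suffice to construct an equivalence. The next one
is needed only for the converse and for the examples.

\begin{lemma}\label{obs}
For any random shift equivalence, standard or not, $r_a$ maps $W_a$
continuously and injectively into $W'_{T(a)}$.
\end{lemma}
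\begin{proof}
Say that a point of $C_a$ {\em survives} if no $f_{a,e}$ sends it to
$*$, that is, if it lies in $W_a$. Use the same word for $P'$. By
(\ref{E1}) for $s$, the point $s_b(y)$ survives if and only if
$s_{b+1}(f'_{b,b+1}y)$ does. By induction, and since $s_e(*)=*$, the
point $s_b(y)$ can survive only if $y$ does. For $x\in W_a$,
(\ref{E2}) gives $s_{T(a)}(r_ax)=x$, which survives. Hence $r_a$ is
injective on $W_a$ and $r_ax\in W'_{T(a)}$.
\end{proof}

\begin{theorem}\label{main}
Let $P$ and $P'$ be random filtration pairs for $S$. There is a
standard random shift equivalence between $\varphi_P$ and
$\varphi_{P'}$ if and only if the stable sets of $P$ and $P'$ agree
near $S$.
\end{theorem}
\begin{proof}
For a standard equivalence, Lemma \ref{obs} gives $W_a\subset
W'_{T(a)}$, and by symmetry $W'_a\subset W_{T'(a)}$. So (\ref{H})
holds and Lemma \ref{germ} applies.

Conversely, assume (\ref{H}). Lemma \ref{exist} provides links
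$p_a:C_a\to C'_{d(a)}$ and $q_a:C'_a\to C_{d'(a)}$. By Lemmas
\ref{comp} and \ref{unique}, for all large $e$,
\begin{align}
(p_{a+1}\circ f_{a,a+1})^{[e]}&=p_a^{[e]},&
(q_{a+1}\circ f'_{a,a+1})^{[e]}&=q_a^{[e]},\label{A1}\\
(q_{d(a)}\circ p_a)^{[e]}&=f_{a,e},&
(p_{d'(a)}\circ q_a)^{[e]}&=f'_{a,e}.\label{A2}
\end{align}
Let $t(a)$ be the least integer such that these four identities are
defined and true for all $e\ge t(a)$. Since $t(j)>j$, the sequence
$t(a),t(a+1),\dots$ is unbounded and so sets infinitely many
records. Let $T(a)=T'(a)$ be the least $b\ge t(a)$ with
\[
t(b)=\max_{a\le j\le b}t(j),
\]
and put $r_a=p_a^{[T(a)]}$ and $s_a=q_a^{[T(a)]}$. These maps are
links, hence continuous.

Equation (\ref{E1}) follows from (\ref{A1}), because $T(a)\ge t(a)$.
To prove (\ref{E2}), let $b=T(a)$ and $e=T(b)$. Then $e\ge t(b)\ge
t(j)$ for $a\le j\le b$. So we may apply (\ref{A1}) at the times
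$b-1,\dots,d(a)$, and then (\ref{A2}) at time $a$:
\[
s_b\circ r_a=q_b^{[e]}\circ f'_{d(a),b}\circ p_a
=q_{d(a)}^{[e]}\circ p_a=f_{a,e}.
\]
The other two identities follow by symmetry.

Every integer was chosen least possible. Therefore the construction
at time $a$ for $\omega$ is the construction at time $0$ for
$\theta_a\omega$, and $r_a,s_a$ come from random maps $r,s$ with
$n=n'=T(0)$. An identity between links is an equality of their
domains, so all the integers are measurable by Remark \ref{meas}.
With $b,c$ from the proof of Lemma \ref{exist} for $a=0$, we have
\[
r(\omega)x=\begin{cases}
\phi(n,\omega)x,&x\in U_{0,c}\cap U'_{b,n},\\
*,&\text{otherwise}.\end{cases}
\]
Thus $r$ is jointly measurable in $(\omega,x)$, and so is $s$.
\end{proof}

\section{Consequences for the random Conley index}

The random Conley index of \cite[Definition 6.1]{Liu} is the class
of $\varphi_P$ under the relation obtained from Definition \ref{se}
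by asking for the identities only up to random homotopy. By Theorem
\ref{main}, it depends only on $S$ and on the germ of the stable set
along $S$. We now give cases in which two pairs necessarily have the
same germ.

For any two pairs for $S$, Lemma \ref{basic}(ii),(iii) shows that
\[
\mu(\omega)=\min\{m\ge0:W_{-m}\subset U'_0
 \text{ and }W'_{-m}\subset U_0\}
\]
is finite. By its definition,
\begin{equation}\label{mu}
W_a\subset U'_j\ \text{ and }\ W'_a\subset U_j
\qquad\text{whenever }j-\mu(\theta_j\omega)\ge a.
\end{equation}

\begin{theorem}\label{cases}
Two random filtration pairs for $S$ induce random shift equivalent
maps, and so give the same index, in each of the following cases:\\
{\rm(i)} $\mu$ is integrable;\\
{\rm(ii)} $L=L'=\emptyset$;\\
{\rm(iii)} almost surely, every connected component of $W(\omega)$
and of $W'(\omega)$ meets $S(\omega)$.
\end{theorem}
\begin{proof}
(i) We have $\sum_{j\ge1}\mathbb P(\mu>j/2)<\infty$. By the
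Borel--Cantelli lemma, $\mu(\theta_j\omega)\le j/2$ for all large
$j$, and then (\ref{mu}) gives (\ref{H}).

(ii) By (\ref{ax}), $W_0=N_0$ and $W'_0=N'_0$. Both are
neighborhoods of $S$.

(iii) By (\ref{mu}) and recurrence, $W_a\subset U'_j$ for infinitely
many $j\ge a$. Let $b$ be the first such $j$ and $d$ any later one.
If $Z$ is a component of $W_a$, then $Z\cap U'_{b,d}$ is open and
closed in $Z$ by Lemma \ref{basic}(i), and it contains $Z\cap
S\neq\emptyset$. So $Z\subset U'_{b,d}$. Letting $d\to\infty$ gives
$W_a\subset W'_b$, and (\ref{H}) follows by symmetry.
\end{proof}

\begin{remark}
If $\Omega$ is a single point, then (i) holds and the lags are
constant. We thus recover \cite[Theorem 4.3]{Fra} for homeomorphisms
of $X$, with no added hypothesis.
\end{remark}

\section{Two simple counterexamples}

In both examples $\theta$ is the shift on
$\Omega=\{1,2,\dots\}^{\mathbb Z}$, and the coordinates $\omega_i$
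are independent with $\mathbb P(\omega_i\ge k)=1/k$. Put
$\epsilon(\omega)=2^{-\omega_0}$. By the second Borel--Cantelli
lemma, $\omega_n\ge2n$ for infinitely many $n>0$. Hence almost
surely
\begin{equation}\label{bc}
\inf_{n\ge0}2^n\epsilon(\theta_n\omega)=0.
\end{equation}
The pairs and maps below depend only on $(\omega_0,\omega_1)$, so
they are measurable.

\begin{example}\label{ex1}
Let $X=\{0\}\cup\{2^k:k\in\mathbb Z\}\subset\mathbb R$ and
$\varphi(\omega)x=x/2$. Put
\begin{align*}
N&=X\cap[0,1],& L&=\emptyset,\\
N'(\omega)&=X\cap[0,\epsilon(\omega)],&
L'(\omega)&=\{x\in N'(\omega):x/2>\epsilon(\theta\omega)\}.
\end{align*}
These sets are compact and open in $X$. The only bounded orbit is
the fixed point $0$, and $0\notin L'(\omega)$, so $N$, $N'$ and
$N'\setminus L'$ isolate $S=\{0\}$. The sets $L$ and $L'$ are
exactly the exit sets, which gives (P2). Also
$\varphi(\omega)L'(\omega)$ misses $N'(\theta\omega)$, which gives
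(P3). So $P=(N,L)$ and $P'=(N',L')$ are random filtration pairs for
$S$.

Now $W(\omega)=N$ is infinite, whereas $W'(\omega)=\{0\}$ almost
surely by (\ref{bc}). By Lemma \ref{obs}, $\varphi_P$ and
$\varphi_{P'}$ are not random shift equivalent. Moreover, every path
in $C(\omega)$ or $C'(\omega)$ is constant, so homotopic maps into
these spaces are equal. Hence the two pairs also give different
random Conley indices.
\end{example}

The failure of shift equivalence does not depend on $X$ being
disconnected.

\begin{example}\label{ex2}
Let $X=\mathbb R^2$, $h(y)=\max\{y/2,2y\}$ and
$\beta(u)=\max\{0,\,2-8\,\bigl||u|-1\bigr|\}$. Thus $\beta(\pm1)=2$,
and $\beta$ vanishes at $0$ and at $3\cdot2^k$ for all $k\in\mathbb
Z$. Define a random homeomorphism by
\[
\varphi(\omega)(x,y)=\Bigl(\frac x2,\;
h(y)+\beta\Bigl(\frac{x}{2\epsilon(\theta\omega)}\Bigr)\Bigr).
\]
Its only bounded orbit is the fixed point at the origin. For
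$w\equiv1$ and for $w=\epsilon$ put
\begin{align*}
N^w(\omega)&=[-w(\omega),w(\omega)]\times[-1,1],\\
M^w(\omega)&=[-w(\omega),w(\omega)]\times[-1,\tfrac12],\\
G^w(\omega)&=\{z\in N^w(\omega):\varphi(\omega)z\notin
M^w(\theta\omega)\},\qquad L^w=\cl G^w.
\end{align*}
As $G^w$ is relatively open in a rectangle, $L^w$ is the closure of
its interior.

The set $\varphi(\omega)N^w(\omega)$ misses the bottom and the two
vertical sides of $N^w(\theta\omega)$. Indeed, its points have
$y\ge-1/2$. For $w\equiv1$ they have $|x|\le1/2$, and for
$w=\epsilon$ those with $|x|=\epsilon(\theta\omega)$ have $y\ge3/2$.
It follows that the exit set lies in $G^w$, which gives (P2).

Next, $\varphi(\omega)L^w(\omega)$ misses $\Int M^w(\theta\omega)$,
so it meets $N^w(\theta\omega)$ only where $y\ge1/2$. On the other
hand $N^w\setminus L^w\subset\{y\le1/4\}$. This gives (P3). The
origin is mapped into $\Int M^w(\theta\omega)$, so it is not in
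$L^w(\omega)$, and (P1) follows. Thus $P=(N^1,L^1)$ and
$P'=(N^\epsilon,L^\epsilon)$ are random filtration pairs for
$S=\{(0,0)\}$.

By (\ref{bc}), $W'(\omega)$ lies in the line $x=0$. The set
\[
K=\bigl(\{0\}\cup\{3\cdot2^{-k}:k\ge2\}\bigr)\times[-1,0]
\]
is mapped into $K\cap\Int M^1$ by every $\varphi(\omega)$, so
$K\subset W(\omega)$. By Lemma \ref{obs}, a random shift equivalence
would give a continuous injection $g:K\to\mathbb R$. The interval
$g(\{0\}\times[-1,0])$ would have $g(0,-1/2)$ in its interior. It
would therefore contain $g(3\cdot2^{-k},-1/2)$ for large $k$,
contradicting injectivity. So $\varphi_P$ and $\varphi_{P'}$ are not
random shift equivalent.
\end{example}

\begin{remark}
We point out two steps at which the argument of \cite{Liu} breaks
down. First, \cite[Lemma 4.3]{Liu} places a random chain
neighborhood inside any given random neighborhood of $S$. In Example
\ref{ex1}, a chain neighborhood relative to $N$ contains the whole
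forward orbit of every sufficiently small point, so by (\ref{bc}) it
does not lie in $N'$. Second, the proofs in \cite[Section 5]{Liu}
enlarge a random time so as to make it monotone along the orbits of
$\theta$. By Proposition \ref{rec} such a time is
$\theta$-invariant. For ergodic $\theta$ it is therefore constant
and cannot dominate an unbounded one.
\end{remark}

\begin{remark}
Example \ref{ex2} concerns shift equivalence itself. We do not
decide whether the index, which is taken up to homotopy, can depend
on the pair when $X$ is a manifold. The existence of filtration
pairs and the continuation property are separate statements of
\cite{Liu}, which we neither use nor prove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alv} I. Alvarenga and D. Miranda Machado,
Sharkovski\u{\i}'s theorem under small random perturbations,
arXiv:2602.12397.

\bibitem{Ar} L. Arnold, {\em Random Dynamical Systems}, Springer,
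Berlin, 1998.

\bibitem{Cas} C. Castaing and M. Valadier, {\em Convex Analysis and
Measurable Multifunctions}, Lecture Notes in Math. 580, Springer,
Berlin, 1977.

\bibitem{Con} C. Conley, {\em Isolated Invariant Sets and the Morse
Index}, CBMS Regional Conf. Ser. in Math. 38, Amer. Math. Soc.,
Providence, 1978.

\bibitem{Fra} J. Franks and D. Richeson, Shift equivalence and the
Conley index, {\em Trans. Amer. Math. Soc.} 352 (2000), 3305--3322.

\bibitem{Liu} Z. Liu, Conley index for random dynamical systems,
arXiv:math/0609011. (Definitions and numbering are those of the
arXiv version.)

\bibitem{Mor} Y. Morita, Conley index theory without index pairs. I:
The point-set level theory, arXiv:2109.10588.

\bibitem{Mro} M. Mrozek, Leray functor and cohomological Conley
index for discrete dynamical systems, {\em Trans. Amer. Math. Soc.}
318 (1990), 149--178.

\bibitem{Rob} J. Robbin and D. Salamon, Dynamical systems, shape
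theory and the Conley index, {\em Ergodic Theory Dynam. Systems}
$8^*$ (1988), 375--393.

\bibitem{Sal} D. Salamon, Connected simple systems and the Conley
index of isolated invariant sets, {\em Trans. Amer. Math. Soc.} 291
(1985), 1--41.

\bibitem{Sch} M. Scheutzow, Comparison of various concepts of a
random attractor: a case study, {\em Arch. Math.} 78 (2002),
233--240.

\bibitem{Szy} A. Szymczak, The Conley index for discrete
semidynamical systems, {\em Topology Appl.} 66 (1995), 215--240.

\end{thebibliography}

\end{document}
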